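\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dmax}{\Delta_{\max}}
\newcommand{\DMax}{\Delta_{\mathrm{Max}}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\begin{document}
\title{\Large A short proof of the risk bound for irregularly sampled L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the non-asymptotic risk bound of Kappus (2015) for estimating the jump measure of a L\'evy process from irregularly spaced, low frequency observations. The proof consists of one pathwise inequality and a computation of second moments.

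\noindent The estimator is unchanged and the constant is explicit. In addition, the fourth moment assumption and the constant threshold in the denominator turn out to be unnecessary.
\end{abstract}

\section{Introduction}
When a L\'evy process is observed at low frequency, its jumps cannot be read off the data and have to be recovered from the characteristic function of the increments, see \citet{NR}. For driftless processes of finite variation, this amounts to estimating a logarithmic derivative. The natural estimator is a ratio of two dependent empirical sums, and its denominator may be close to zero.

The usual remedy goes back to \citet{N}. The inverse of the denominator is set to zero below a threshold, and a separate lemma bounds the moments of this truncated inverse. For equidistant observations, \citet[Proposition 4.1]{CGC} combine Neumann's lemma with the Cauchy--Schwarz and Rosenthal inequalities and obtain an $\Lp^2$-risk bound under a fourth moment assumption. They remark that the proof becomes simpler if numerator and denominator are computed from separate halves of the sample. For such a split estimator, \citet{K14} bounds the risk of linear functionals under a second moment assumption. Moment bounds for general ratios, again under moment conditions of higher order, are given by \citet{DL}.

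\citet{K15} treats arbitrary deterministic observation times with bounded gaps, using a weighted estimator without sample splitting. The main theorem of that paper, stated in its Section 3.1, is a non-asymptotic risk bound from which the rates of convergence for the jump measure are derived. Its proof rests on four lemmas: two applications of Rosenthal's inequality, a bound on the moments of the increments through Fa\`a di Bruno's formula, and a weighted version of Neumann's lemma which is proved in four cases.

In this note we prove the theorem without any of these tools. The error of the ratio is bounded pathwise in terms of two centred sums $S$ and $D$ and their product. The summands of $D$ are bounded, so that the second moment of $SD$ follows from orthogonality, at no higher cost than if $S$ and $D$ were independent, apart from a numerical factor.

The individual devices are classical. Writing the error of a ratio as a centred residual over the denominator is standard in survey sampling \citep[Chapter 6]{C}. The expansion of the inverse which we use also underlies Neumann's lemma, and splitting a double sum into diagonal and off-diagonal parts is familiar from $U$-statistics \citep{H}. Our contribution is to combine them so that no moments of the truncated inverse and no moments of the increments beyond the second are needed. The minimax lower bounds and the estimation of the distributional density in \citet{K15} are separate results and are not revisited.

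Section \ref{sec:model} fixes the model and the notation. In Section \ref{sec:estimation}, the estimator is recalled and the risk bound is stated and discussed. The proof is given in Section \ref{sec:proofs}.

\section{Statistical model, assumptions and notation}\label{sec:model}
Let $X$ be a real valued L\'evy process, observed at deterministic times $0=t_0<\dots<t_n=T$ with gaps $\Delta_j:=t_j-t_{j-1}\leq\Dmax$. The increments $Z_j:=X_{t_j}-X_{t_{j-1}}$ are independent. We work under the assumptions of \citet{K15}.
\begin{itemize}
\item[(A1)] The paths of $X$ have locally finite variation.
\item[(A2)] The drift of $X$ is zero.
\item[(A3)] $\E[X_1^2]<\infty$.
\item[(A4)] The L\'evy measure has a density $\eta$, continuous outside the origin.
\end{itemize}
The target is $g(x):=x\eta(x)$, and the loss is measured in $\Lp^2(\Omega)$ for a bounded or unbounded interval $\Omega$. We write $\F f(u):=\int e^{iux}f(x)\dd x$ for the Fourier transform.

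We use the following textbook facts \citep[Theorems 8.1, 21.9 and 25.3]{S}. Under (A1)--(A4), the quantities $m_k:=\int|x|^k\eta(x)\dd x$ are finite for $k=1,2$, so that $g\in\Lp^1(\R)$, and
\[
\phi_j(u):=\E[e^{iuZ_j}]=e^{\Delta_j\Psi(u)},\qquad \Psi(u)=\int(e^{iux}-1)\eta(x)\dd x .
\]
Differentiation gives $\Psi'=i\F g$, and
\begin{equation}\label{eq:facts}
\E[iZ_je^{iuZ_j}]=\Delta_j\Psi'(u)\phi_j(u),\quad |\Psi'(u)|\leq m_1,\quad |\E[Z_j]|\leq\Delta_jm_1,\quad \Var(Z_j)=\Delta_jm_2 .
\end{equation}

Let $Y_+$ and $Y_-$ be the sums of the absolute sizes of the positive and of the negative jumps of $X$ up to time $1$. We put $C_4^\pm:=\E[Y_+^4]+\E[Y_-^4]$, which is finite whenever $\E[X_1^4]$ is, and $\DMax:=\max\{\Dmax,1\}$. For a complex random variable $Y$, we write $\|Y\|:=(\E[|Y|^2])^{1/2}$.

\section{Estimation of the jump dynamics}\label{sec:estimation}
\subsection{Estimation procedure and non-asymptotic risk bound}
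The estimator of \citet{K15} uses the oracle weights $w_j(u):=\overline{\phi_j(u)}$ and the two sums
\[
\hat p(u):=\sum_{j=1}^n w_j(u)\,iZ_je^{iuZ_j},\qquad \hat q(u):=\sum_{j=1}^n\Delta_jw_j(u)e^{iuZ_j}.
\]
Set
\[
q(u):=\E[\hat q(u)]=\sum_{j=1}^n\Delta_j|w_j(u)|^2,\qquad \sigma(u):=\Big(\sum_{j=1}^n\Delta_j^2|w_j(u)|^2\Big)^{1/2}.
\]
Both are strictly positive, since $\phi_j$ has no zeros. For a fixed threshold $\kappa\geq0$, let
\[
\frac1{\tilde q(u)}:=\begin{cases}1/\hat q(u),&\text{if }|\hat q(u)|\geq\max\{\sigma(u),\kappa\},\\ 0,&\text{otherwise.}\end{cases}
\]
Let $\K$ be a kernel with integrable Fourier transform, $\K(x)=\frac1{2\pi}\int e^{-iux}\F\K(u)\dd u$, and let $\K_h:=h^{-1}\K(\cdot/h)$ for $h>0$. The estimator of $g$ is
\[
\hat g_h(x):=\frac1{2\pi}\int e^{-iux}\,\F\K(hu)\,\frac{\hat p(u)}{i\tilde q(u)}\dd u .
\]
The integral exists, because $\Delta_j|w_j|\leq\sigma$ implies $|\hat p/\tilde q|\leq\sum_j|Z_j|/\Delta_j$.

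\begin{theorem}\label{thm:main}
Assume (A1)--(A4) and $g|_\Omega\in\Lp^2(\Omega)$. Then, for every $h>0$,
\begin{equation}\label{eq:risk}
\E\big[\|\hat g_h-g\|_{\Lp^2(\Omega)}^2\big]\leq2\|g-\K_h*g\|_{\Lp^2(\Omega)}^2+\frac{B^2}{\pi}\int\frac{|\F\K(hu)|^2}{\sum_{j=1}^n\Delta_j|\phi_j(u)|^2}\dd u ,
\end{equation}
where
\[
B:=5\sqrt{m_2}+\big(12\sqrt{\Dmax}+\sqrt\kappa\big)m_1 .
\]
If $\E[X_1^4]<\infty$, then $B^2/\pi\leq C(\DMax,C_4^\pm)$, with the function
\[
C(s,t):=\frac4\pi\big(17\sqrt s+\sqrt\kappa\big)^2\sqrt t,
\]
which is increasing in both arguments.
\end{theorem}

\textbf{Discussion.} With the constant $C(\DMax,C_4^\pm)$ and $\kappa>0$, this is the theorem of \citet{K15}. There, as here, $\kappa$ is fixed and enters the constant. Theorem \ref{thm:main} is stronger in that it allows $\kappa=0$ and requires only two moments.

The second moment cannot be dispensed with. For $n=1$ and $\kappa=0$ we have $\hat g_h=Z_1\K_h/\Delta_1$, whose $\Lp^2(\R)$-risk is infinite if $g\in\Lp^2(\R)$ and $\E[Z_1^2]=\infty$.

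\subsection{Rates of convergence}
Rates are obtained from \eqref{eq:risk} by balancing the two terms, and now hold under bounds on $m_1$ and $m_2$ in place of $C_4^\pm$. We give one instance.

\textbf{Example.} Let $\Omega=\R$, $T\geq1$ and $\F\K=\mathbf 1_{[-1,1]}$. Suppose that $|\F g(u)|\leq C_g|u|^{-1}$ and $|e^{\Psi(u)}|\geq(1+C_\phi u^2)^{-\beta/2}$, with positive constants $C_g,C_\phi,\beta$. For $h\leq1$, we have $\|g-\K_h*g\|_{\Lp^2(\R)}^2\leq C_g^2h/\pi$, and
\[
q(u)\geq(1+C_\phi)^{-\beta\Dmax}\sum_{j=1}^n\Delta_jh^{2\beta\Delta_j}\qquad\text{for }|u|\leq1/h .
\]
If $h^*\in(0,1]$ solves $\sum_j\Delta_jh^{2\beta\Delta_j+2}=1$, the risk of $\hat g_{h^*}$ is therefore at most
\[
\frac2\pi\big(C_g^2+B^2(1+C_\phi)^{\beta\Dmax}\big)h^* .
\]
This is the rate found by \citet{K15} for polynomially decaying characteristic functions.

\section{Proofs}\label{sec:proofs}
\subsection{Preliminaries}
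\begin{lemma}\label{lem:product}
Let $(S_j,D_j)$, $j=1,\dots,n$, be independent pairs of centred, square integrable complex random variables, and put $S:=\sum_jS_j$ and $D:=\sum_jD_j$. If $\|D\|\leq\sigma$ and $\sum_j|D_j|^2\leq4\sigma^2$ almost surely for a constant $\sigma$, then
\[
\|SD\|\leq4\sigma\|S\| .
\]
\end{lemma}

\begin{proof}
Write
\[
SD=\sum_jS_jD_j+\sum_{j<k}S_jD_k+\sum_{j>k}S_jD_k .
\]
By the Cauchy--Schwarz inequality, $|\sum_jS_jD_j|^2\leq4\sigma^2\sum_j|S_j|^2$, so the first sum has norm at most $2\sigma\|S\|$. The terms of the second sum are orthogonal: for two distinct pairs $j<k$ and $j'<k'$, some index occurs only once, and the corresponding factor of $S_jD_k\overline{S_{j'}D_{k'}}$ is centred and independent of the other three. Its squared norm is thus $\sum_{j<k}\|S_j\|^2\|D_k\|^2\leq\sigma^2\|S\|^2$. The same holds for the third sum.
\end{proof}

\subsection{Non-asymptotic upper bound}
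\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $u\in\R$ and drop it from the notation. Put
\[
R:=\frac{\hat p}{\tilde q}-\Psi',\qquad S:=\hat p-\Psi'\hat q,\qquad D:=\hat q-q .
\]

\emph{A pathwise bound.} If $|\hat q|\geq\max\{\sigma,\kappa\}$, then $R=S/\hat q$, and hence $qR=S-SD/\hat q$ with $|\hat q|\geq\sigma$. Otherwise $|R|=|\Psi'|\leq m_1$ and $q\leq|\hat q|+|D|\leq\kappa+\sigma+|D|$. In the last bound $\kappa$ may be replaced by $\sqrt{\kappa q}$, because either $\kappa\leq\sqrt{\kappa q}$ or $q\leq\sqrt{\kappa q}$. Thus we always have
\begin{equation}\label{eq:path}
q|R|\leq|S|+\frac{|SD|}{\sigma}+m_1\big(\sqrt{\kappa q}+\sigma+|D|\big).
\end{equation}

\emph{Second moments.} The variables $S$ and $D$ are the sums over $j$ of
\[
S_j:=w_j(iZ_j-\Delta_j\Psi')e^{iuZ_j}\qquad\text{and}\qquad D_j:=\Delta_jw_j(e^{iuZ_j}-\phi_j).
\]
These pairs are independent, and centred by \eqref{eq:facts}. Since $\|D_j\|\leq\Delta_j|w_j|$ and $|D_j|\leq2\Delta_j|w_j|$, we have $\|D\|\leq\sigma$ and $\sum_j|D_j|^2\leq4\sigma^2$. Taking norms in \eqref{eq:path} and applying Lemma \ref{lem:product}, we get
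\[
q\|R\|\leq5\|S\|+m_1\big(\sqrt{\kappa q}+2\sigma\big).
\]
By \eqref{eq:facts}, $\|S_j\|=|w_j|\,\|iZ_j-\Delta_j\Psi'\|\leq|w_j|\big(\sqrt{\Delta_jm_2}+2\Delta_jm_1\big)$. As $q=\sum_j\Delta_j|w_j|^2$, it follows that
\[
\|S\|\leq\big(\sqrt{m_2}+2m_1\sqrt{\Dmax}\big)\sqrt q\qquad\text{and}\qquad\sigma\leq\sqrt{\Dmax}\sqrt q .
\]
Hence $q\|R\|\leq B\sqrt q$, that is,
\begin{equation}\label{eq:point}
\E\big[|R(u)|^2\big]\leq\frac{B^2}{q(u)}\qquad\text{for all }u\in\R .
\end{equation}

\emph{Integration.} Since $g$ and $\F\K$ are integrable and $\F g=\Psi'/i$, Fubini's theorem shows that $\hat g_h-\K_h*g$ is the inverse Fourier transform of $\F\K(h\,\cdot)R/i$. By Plancherel's theorem,
\[
\|\hat g_h-g\|_{\Lp^2(\Omega)}^2\leq2\|g-\K_h*g\|_{\Lp^2(\Omega)}^2+\frac1\pi\int|\F\K(hu)|^2|R(u)|^2\dd u .
\]
Taking expectations and inserting \eqref{eq:point} proves \eqref{eq:risk}.

Finally, $m_1=\E[Y_+]+\E[Y_-]$ and $m_2=\Var(Y_+)+\Var(Y_-)$. By Jensen's inequality, both $m_1$ and $\sqrt{m_2}$ are at most $2(C_4^\pm)^{1/4}$. Therefore $B\leq2(C_4^\pm)^{1/4}\big(17\sqrt{\DMax}+\sqrt\kappa\big)$, which is the last assertion.
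\end{proof}

\end{document}
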